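\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\img}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\hatvar}{\hat{\varphi}}
\newcommand{\brvar}{\breve{\varphi}}
\newcommand{\hatX}{\hat{X}}
\newcommand{\HatX}{\hat{\hat{X}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\title{Rigidity of orbifold elliptic genera with arbitrary isotropy}
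\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The rigidity theorem of Witten \cite{W}, Taubes \cite{T}, Bott--Taubes
\cite{BT} and Hirzebruch \cite{Hi} says that the equivariant elliptic
genus of level $N$ of a closed almost complex manifold with
$c_1\equiv0\bmod N$ is a constant character of any compact connected Lie
group acting on it. For an almost complex orbifold $X$ of dimension $2n$
the corresponding hypothesis is that $\Lambda^nTX=L^N$ for an orbifold
line bundle $L$. This hypothesis does not make the orbifold elliptic
genus $\hatvar(X)$ of Borisov--Libgober \cite{BL} and Dong--Liu--Ma
\cite{DLM} rigid. Hattori \cite{H1} defined a modified genus $\brvar(X)$
when $N$ is prime to the orders of all isotropy groups, and proved it
rigid. He also proved that $\hatvar(X)$ itself is rigid at level $N$ if
the isotropy groups act trivially on $L$, and for all values of the
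parameter if $\Lambda^nTX$ is trivial, the latter case going back to
\cite{DLM}.

In this paper the restrictions on the isotropy groups are removed. We
multiply the contribution of each sector by a power of the scalar by
which it acts on $L$. The resulting genus $\brvar(X,L)$ equals Hattori's
whenever his is defined, and Theorem \ref{thm:level} states that it is
always rigid. This is a case of Theorem \ref{thm:flat}, which gives
rigidity for every system of multipliers that is \emph{flat} along
homotopies of tori in $X$. That theorem contains the three results of
Hattori and allows discrete torsion. It needs the divisibility of $c_1$
only on the universal covering orbifold; for manifolds and level $2$ a
result of this kind is due to Wiemeler \cite{Wi}.

We also prove two converses. On a class of toric orbifolds which includes
the weighted projective spaces, flatness is necessary as well as
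sufficient for rigidity (Theorem \ref{thm:toric}). Up to a constant,
$\brvar(X,L)$ is the only modification of $\hatvar(X)$ by local
multipliers that is rigid for all effective $X$ with $\Lambda^nTX=L^N$
(Theorem \ref{thm:unique}). For the sufficiency part in the toric setting
compare the vanishing theorems of Hattori \cite{H2}, \cite{H3} and Waelder
\cite{Wa}. Finally, at level $2$ the almost complex structure can be
dropped: the signature of the loop space of any closed spin orbifold of
even dimension is rigid (Theorem \ref{thm:spin}). The rigidity question
for spin orbifolds was raised and postponed in \cite{DLM}.

The proofs in \cite{H1} and \cite{DLM} follow the modular method of Liu
\cite{L}. Ours adapts the transfer argument of \cite{BT}, in a
cohomological form like that of Rosu \cite{R}. The spheres swept out by
the action play the same part here as in \cite{BT} and \cite{Wi}.

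Section 2 introduces flat multipliers and the sectors attached to a
circle action. The genera are defined and the main theorems stated in
Section 3. Section 4 contains the fixed point formulae, Section 5 the
proof of rigidity, and Section 6 the proofs of the converses. A vanishing
theorem and its consequence for the $T_y$-genus are given in Section 7.
Spin orbifolds are treated in Section 8.

\section{Sectors}

Let $X$ be a closed connected orbifold, not necessarily effective. Maps
and actions are understood in the sense of stacks. We write $|X|$ for the
underlying space, $BX$ for the classifying space, $\Gamma=\pi_1(BX)$, and
$\tilde X$ for the universal covering orbifold. Chern classes are
evaluated on cycles of $|X|$ through $H^2(BX;\C)=H^2(|X|;\C)$. The
isotropy group at $x$ is $H_x$, and $V_x$ is a small ball chart centered
at $x$. Integrals over this chart carry the factor $1/|H_x|$. If $L$ is an
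orbifold line bundle, $\chi_L(h)$ denotes the scalar by which $h\in H_x$
acts on $L_x$.

We assume that $X$ is stably almost complex, so that
$T'X=TX\oplus\R^{2s}$ is a complex bundle; all groups act trivially on
$\R^{2s}$. We fix a splitting
\[ T'X=E\oplus E' \]
into complex subbundles, which all actions are required to preserve. The
main case is $E=T'X$. If moreover $s=0$ and $\dim X=2n$, then
$c_1(E)=c_1(X)$ and $\det E=\Lambda^nTX$. A non-zero $E'$ is needed only in
Section 8. For $\sigma\in\C$ we put $\zeta^a=e^{2\pi\img\sigma a}$.

Let $\hatX$ be the orbifold of pairs $(x,h)$ with $h\in H_x$. Its
components $\hatX_\lambda$ are the \emph{sectors}. Let $\HatX$ be the
orbifold of triples $(x,h_1,h_2)$ with commuting $h_1,h_2\in H_x$. A
\emph{multiplier} is a locally constant function $\eps:\HatX\to\C$.

A point $p=(x,h_1,h_2)$ defines a map $T^2\to X$ with image $x$, given by
the flat $H_x$-bundle with holonomies $h_1,h_2$. Let
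$\Psi:T^2\times[0,1]\to X$ be a smooth homotopy from $p$ to
$p'=(x',h_1',h_2')$. Restricting it to the first circle of $T^2$ gives a
cylinder whose ends go to points of $|X|$, hence a sphere $S_\Psi$ in
$|X|$. Give $L$ a unitary connection, and write its holonomy around the
circle at time $t$ as $e^{2\pi\img\theta_L(t)}$ with $\theta_L$
continuous. By Stokes' theorem $\theta_L(1)-\theta_L(0)$ is the integral
of the Chern form of $L$ over the cylinder, for an orientation which does
not depend on $L$ and which we fix. Thus
\begin{equation}\label{eq:hol}
 \la c_1(L),S_\Psi\ra=\theta_L(1)-\theta_L(0),\qquad
 \chi_L(h_1')=e^{2\pi\img\la c_1(L),S_\Psi\ra}\chi_L(h_1).
\end{equation}
We call $\eps$ \emph{flat} (for the given $\sigma$) if
\begin{equation}\label{eq:flat}
 \eps(p')=\zeta^{-\la c_1(E),S_\Psi\ra}\eps(p)
\end{equation}
for all such homotopies. No group action enters this definition.

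\begin{lemm}\label{lemm:flat}
{\rm(a)} If $\sigma c_1(E)-c_1(L)$ is integral on $\pi_2(|X|)$, then
$\chi_L(h_1)^{-1}$ is flat.

{\rm(b)} If $\eps$ is flat and $\delta(p)$ depends only on the homotopy
class of the torus $p$, then $\delta\eps$ is flat. For instance $\delta$
may be any function of the conjugacy class of the image of $(h_1,h_2)$ in
$\Gamma\times\Gamma$.

{\rm(c)} There is a flat multiplier with $\eps(x,1,1)=1$ if and only if
$\sigma c_1(E)$ is integral on $\pi_2(BX)$. It can then be chosen to
vanish unless $h_1$ is trivial in $\Gamma$.
\end{lemm}
\begin{proof}
Part (a) follows from \eqref{eq:hol}, and (b) is clear. An element of
$\pi_2(BX)$ gives a cylinder in $X$ which is constant at both ends, hence
a homotopy from $(x,1,1)$ to itself. This proves the necessity in (c).

For the sufficiency, note that $H^2(B\tilde X;\Z)=\Hom(\pi_2(BX),\Z)$.
Hence $\tilde X$ carries a line bundle $\tilde L$ with
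$c_1(\tilde L)=\sigma c_1(E)$. It is unique up to isomorphism, so its
isomorphism class is invariant under $\Gamma$. The kernel of
$H_x\to\Gamma$ is the isotropy group of any point of $\tilde X$ over $x$.
Put $\eps=\chi_{\tilde L}(h_1)^{-1}$ if $h_1$ lies in this kernel, and
$\eps=0$ otherwise. By the invariance, $\eps$ does not depend on the point
over $x$. The triviality of $h_1$ in $\Gamma$ is preserved by homotopies.
When it holds the cylinder lifts to $\tilde X$, and \eqref{eq:hol} for
$\tilde L$ gives \eqref{eq:flat}.
\end{proof}

Now let $S^1=\R/\Z$ act on $X$, with flow $\psi_\alpha$ and generating
vector field $\xi$. Choose invariant metrics and connections. For
$\alpha\in\R$, an \emph{arrow of time $\alpha$} at $x$ is an isomorphism
from $\psi_\alpha(x)$ to $x$ in the stack $X$. Concretely, one follows
$\xi$ from the center of $V_x$ for time $\alpha$, changing charts when
necessary, and returns to that center by a last change of charts. The
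arrows of all times form a group, the isotropy group of $x$ in $[X/\R]$,
and those of time $0$ form $H_x$. Each arrow induces an isometry of $V_x$
which fixes the center and preserves $\xi$, $E$, $E'$ and the connections.
If $\xi(x)=0$, the flow acts on $V_x$ and commutes with $H_x$, and the
arrows of time $\alpha$ are the $h\psi_\alpha$ with $h\in H_x$.

For $\alpha,\beta\in\R$ let $X^{\alpha,\beta}$ consist of the triples
$(x,g_1,g_2)$, where $g_1,g_2$ are commuting arrows at $x$ of times
$\alpha,\beta$. In particular $X^{0,0}=\HatX$.

\begin{lemm}\label{lemm:sector}
$X^{\alpha,\beta}$ is a closed stably almost complex $S^1$-orbifold with
stable tangent bundle $(T'X)^{g_1,g_2}$. The eigenvalues of $g_1,g_2$ on
$E$ are locally constant. The map
\[ (x,h_1,h_2)\mapsto(x,h_1\psi_\alpha,h_2\psi_\beta) \]
identifies the zero set of $\xi$ in $\HatX$ with its zero set in
$X^{\alpha,\beta}$.
\end{lemm}
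\begin{proof}
If $\psi_\alpha$ or $\psi_\beta$ moves $x\in|X|$, then $X^{\alpha,\beta}$
is empty over a neighborhood of $x$. Otherwise take for $V_x$ a small
metric ball. The arrows of time $\alpha$ between points of $V_x$ are the
continuations of the $|H_x|$ arrows at its center, and likewise for
$\beta$. So the part of $X^{\alpha,\beta}$ over this chart is
$\bigl(\bigsqcup V_x^{g_1,g_2}\bigr)/H_x$, the union being over the
commuting pairs at $x$. This provides charts and shows that the projection
to $X$ is proper. The submanifold $V_x^{g_1,g_2}$ is tangent to $\xi$ and
has the stated stable tangent bundle. Along it $g_1$ and $g_2$ are parallel
endomorphisms of $E$, so their eigenvalues are constant. The last
assertion follows from the description of the arrows at a zero of $\xi$.
\end{proof}

The letter $F$ will denote a component of the zero set of $\xi$ in
$\HatX$. By the lemma it is also a suborbifold of each $X^{\alpha,\beta}$.
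We write the Chern roots of $E|_F$ as $2\pi\img y_i$,
$1\le i\le\rho=\rank E$, in such a way that $\psi_z,h_1,h_2$ act on the
$i$-th root by
\[ e^{2\pi\img m_iz},\qquad e^{2\pi\img a_i},\qquad e^{2\pi\img b_i}. \]
The numbers $a_i,b_i$ are rational and defined modulo $\Z$. The $m_i$ are
rational, since $\psi_1$ acts on $V_x$ as an element of $H_x$. We put
$w(F)=\sum_im_i$.

\begin{lemm}\label{lemm:balance}
Let $\eps$ be flat and let $Y$ be a component of $X^{\alpha,\beta}$. Then
$\eps(F)\zeta^{-\alpha w(F)}$ has the same value for all $F\subset Y$.
\end{lemm}
\begin{proof}
Join $F$ to $F'$ by a path $(x_t,g_{1,t},g_{2,t})$ in $Y$, and put
\[ \Psi(s_1,s_2,t)=\psi_{\alpha s_1+\beta s_2}(x_t). \]
By means of the commuting arrows $g_{1,t},g_{2,t}$ this descends to a map
$T^2\times[0,1]\to X$. It is a homotopy from a point of $F$ to a point of
$F'$.

On $\det E$ the action of $\psi_\alpha$ equals parallel transport along
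the orbit multiplied by $e^{2\pi\img\alpha\mu}$. Here $\mu$ is a smooth
invariant real function on $X$, the moment of the connection, and
$\mu=w(F)$ along $F$. Therefore the holonomy of $\det E$ around the first
circle at time $t$ is
\[ \det(g_{1,t}|E)\,e^{-2\pi\img\alpha\mu(x_t)}. \]
The first factor is constant by Lemma \ref{lemm:sector}. Hence
$\la c_1(E),S_\Psi\ra=-\alpha(w(F')-w(F))$ by \eqref{eq:hol}, and the
assertion follows from \eqref{eq:flat}.
\end{proof}

\section{Orbifold elliptic genera}

Let $\Im\tau>0$ and $q=e^{2\pi\img\tau}$. On a sector $\hatX_\lambda$ let
$E_r$, $r\in\Q$, be the subbundle of $E$ on which $h$ acts by
$e^{2\pi\img r}$, and define $E'_r$ in the same way. Put
$f_\lambda=\sum_{0<r<1}r\rank E_r$ and
\[ \Theta_\lambda=\bigotimes_{r>0}\Bigl(\Lambda_{-\zeta q^r}E_r^*\otimes
 \Lambda_{-\zeta^{-1}q^r}E_{-r}\otimes S_{q^r}(E_r^*\oplus E_{-r})\Bigr). \]
Let $D_\lambda$ be the spin-c Dirac operator of $\hatX_\lambda$. A
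multiplier depending only on $(x,h_1)$ has a value $\eps_\lambda$ on each
sector, and we define
\begin{equation}\label{eq:index}
 \var^\eps(X)=\zeta^{-\rho/2}\sum_\lambda\eps_\lambda\zeta^{f_\lambda}
 \ind\bigl(D_\lambda\otimes\Lambda_{-1}(E_0')^*\otimes
 \Lambda_{-\zeta}E_0^*\otimes\Theta_\lambda\bigr).
\end{equation}
When a compact connected Lie group $G$ acts, the indices are virtual
characters of $G$. For $\eps=1$ we obtain the \emph{orbifold elliptic
genus} $\hatvar(X)$. For the characteristic function of $h_1=1$ we obtain
the \emph{elliptic genus} $\var(X)$. If $E=T'X$, these are the genera of
\cite{H1}, up to a normalizing factor independent of $G$ when $s>0$.

Suppose that $\det E=L^N$ and $\sigma=k/N$ with $0<k<N$. We define the
\emph{modified orbifold elliptic genus of level $N$} by
\[ \brvar(X,L)=\var^\eps(X),\qquad \eps=\chi_L(h_1)^{-k}. \]
Write $\chi_L(h)=e^{2\pi\img m_\lambda}$ on $\hatX_\lambda$. Then
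\begin{equation}\label{eq:breve}
 \breve f_\lambda=f_\lambda-Nm_\lambda
\end{equation}
is an integer, well defined modulo $N$, and
$\eps_\lambda\zeta^{f_\lambda}=\zeta^{\breve f_\lambda}$.

\begin{note}
We have $|H_x|\breve f_\lambda\equiv|H_x|f_\lambda\bmod N$. When $|H_x|$ is
prime to $N$, this congruence is the definition of $\breve f_\lambda$ in
\cite{H1}. So $\brvar(X,L)$ is then Hattori's $\brvar(X)$. If $\chi_L=1$,
it is $\hatvar(X)$.
\end{note}

For a general multiplier we use the fixed point expression as the
definition. With $t=e^{2\pi\img z}$ put
\[ \Phi(z)=(t^{\frac12}-t^{-\frac12})\prod_{j\ge1}
 \frac{(1-tq^j)(1-t^{-1}q^j)}{(1-q^j)^2},\qquad
 \phi(z)=\frac{\Phi(z+\sigma)}{\Phi(z)}. \]
The function $\Phi$ has simple zeros exactly on $\Z+\Z\tau$. Thus $\phi$
has at most simple poles there and no others, its residue at $0$ is
$\Phi(\sigma)/2\pi\img$, and
\begin{equation}\label{eq:period}
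 \phi(z+1)=\phi(z),\qquad\phi(z+\tau)=\zeta^{-1}\phi(z).
\end{equation}
Given a circle action, we set
\begin{equation}\label{eq:def}
\begin{split}
 Z_F(z)&=\int_Fe(T'F)\prod_{i=1}^\rho\zeta^{a_i}
 \phi(-y_i-m_iz+a_i\tau-b_i),\\
 \var^\eps(X;z)&=\sum_F\eps(F)Z_F(z).
\end{split}
\end{equation}
Here $e$ is the top Chern class. A factor with $m_i=0$ and $a_i,b_i\in\Z$
belongs to a root of $T'F$, and its pole is cancelled by $e(T'F)$. By
\eqref{eq:period}, $Z_F$ does not depend on the representatives $a_i,b_i$.
It is meromorphic in $z$. The trivial action gives the non-equivariant
genus.

We call $\var^\eps(X)$ \emph{rigid} if $\var^\eps(X;z)$ is independent of
$z$ for every $\tau$ and every homomorphism $S^1\to G$. In the case
\eqref{eq:index} this means, by Proposition \ref{prop:index} below, that
every coefficient of the $q$-series is a constant function on $G$.

\begin{thm}\label{thm:level}
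Let a compact connected Lie group act on a closed stably almost complex
orbifold $X$, and let $N>1$. If $\det E=L^N$ for an orbifold line bundle
$L$, then $\brvar(X,L)$ is rigid for $\sigma=k/N$, $0<k<N$.
\end{thm}

\begin{thm}\label{thm:flat}
Let a compact connected Lie group act on a closed stably almost complex
orbifold $X$, and let $\sigma\in\C$. For every flat multiplier $\eps$ the
genus $\var^\eps(X)$ is rigid.
\end{thm}

\begin{coro}\label{coro:unmodified}
{\rm(a)} If $\sigma c_1(E)$ is integral on $\pi_2(|X|)$, then $\hatvar(X)$
is rigid.

{\rm(b)} If $\tilde X$ is a manifold and $\sigma c_1(E)$ is integral on
$\pi_2(\tilde X)$, then $\var(X)$ is rigid.
\end{coro}

Theorem \ref{thm:level} contains Theorems 3.1 and 3.3 of \cite{H1}, and
Corollary \ref{coro:unmodified}(a) contains Theorem 3.4 of \cite{H1}. By
Lemma \ref{lemm:flat}(b), in all these statements the contribution of each
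homotopy class of tori is rigid by itself. In particular one may insert
discrete torsion (cf.\ \cite{LS}) by evaluating a class in $H^2(BX;\C^*)$
on the tori.

In the next two theorems $E=TX$. By a toric orbifold we mean the orbifold
of a complete simplicial fan in a lattice of rank $n\ge1$, with a lattice
vector, not necessarily primitive, chosen on each ray \cite{BCS}. A
\emph{wall} is a cone of dimension $n-1$.

\begin{thm}\label{thm:toric}
Let $X$ be a toric orbifold no two of whose walls span the same
hyperplane. Let $\sigma\notin\Z$, and let $\eps$ be a multiplier which is
not identically zero. The following are equivalent.
\begin{enumerate}
\item[(i)] $\var^\eps(X)$ is rigid for the action of the torus.
\item[(ii)] $\eps$ is flat.
\item[(iii)] $\eps=\chi_L(h_1)^{-1}\delta(h_1,h_2)$ for a function
$\delta$ on $\Gamma\times\Gamma$ and an orbifold line bundle $L$ with
$c_1(L)=\sigma c_1(X)$ in $H^2(|X|;\C)$.
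\end{enumerate}
\end{thm}

\begin{thm}\label{thm:unique}
Fix $n\ge1$ and $\sigma=k/N$, $0<k<N$. Consider the pairs $(X,L)$ where $X$
is an effective closed almost complex orbifold of dimension $2n$ and
$\Lambda^nTX=L^N$. Suppose that multipliers are assigned to all of them by
a rule in which $\eps(x,h_1,h_2)$ depends only on the isomorphism classes
of the representations of $\Z^2$ on $T_xX$ and $L_x$ given by $(h_1,h_2)$.
Then $\var^\eps(X)$ is rigid for all pairs and all actions if and only if
$\eps=c\,\chi_L(h_1)^{-k}$ for a constant $c$.
\end{thm}

\begin{rem}
The converse of Theorem \ref{thm:flat} does not hold for every individual
orbifold. The level $N$ genus of $\C P^{N-1}$ vanishes. Hence, for product
actions, so does that of $\C P^{N-1}\times X$ with any multiplier pulled
back from $X$. This also shows that the condition on the walls cannot be
omitted from Theorem \ref{thm:toric}.
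\end{rem}

\section{Fixed point formulae}

We use two known formulae for a closed stably almost complex
$S^1$-orbifold $Y$. The first is Vergne's \cite{V}; see also
\cite[Sections 4 and 8]{H1}. For an equivariant bundle $W$ and irrational
$z\in\R$,
\begin{equation}\label{eq:vergne}
 \ind_{\psi_z}(D\otimes W)=\sum_K\int_K
 \frac{Td(T'K)\,\tr(h\psi_ze^{\Omega(W)})}
 {\det(1-(h\psi_z)^{-1}e^{-\Omega(\nu_K)})}.
\end{equation}
Here $K$ runs over the components of the zero set of $\xi$ in $\hat Y$,
$\nu_K$ is the normal bundle of the immersion $K\to Y$, and $\Omega$ is
the curvature, normalized so that its eigenvalues are the Chern roots.

The second is the localization formula \cite[Theorem 2.1]{M}. For an
equivariantly closed form $\omega(u)$, where $u$ is the equivariant
parameter,
\begin{equation}\label{eq:local}
 \int_Y\omega(u)=\sum_K\int_K\frac{\omega(u)}{e(\nu_K)(u)}.
\end{equation}
Now $K$ runs over the components of the zero set of $\xi$ in $Y$ itself.
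We normalize $u$ so that a Chern root $2\pi\img y$ of weight $m$ on $K$
becomes the equivariant root $2\pi\img(y+mu)$.

\begin{prop}\label{prop:index}
If $\eps$ depends only on $(x,h_1)$ and $z\in\R$ is irrational, then the
value of \eqref{eq:index} at $\psi_z$ is the $q$-expansion of
$\var^\eps(X;z)$.
\end{prop}
\begin{proof}
This is the computation of \cite[Proposition 5.2]{H1}. Apply
\eqref{eq:vergne} to the sectors of $X$; the components $K$ are then the
$F$. Take $0\le a_i<1$, so that $\sum a_i=f_\lambda$. We have
\[ \zeta^{\frac12}\phi(z)=\frac{1-\zeta t}{1-t}\prod_{j\ge1}
 \frac{(1-\zeta tq^j)(1-\zeta^{-1}t^{-1}q^j)}{(1-tq^j)(1-t^{-1}q^j)}. \]
Hence the $i$-th root of $E$ contributes
$\zeta^{1/2}\phi(-y_i-m_iz+a_i\tau-b_i)$, multiplied by the root itself if
it belongs to $T'F$. A root of $E'$ contributes itself if it belongs to
$T'F$, and $1$ otherwise. The product is the integrand of \eqref{eq:def},
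up to the factor $\zeta^{f_\lambda-\rho/2}$. For the given $z$ the
expansions converge for $|q|<1$.
\end{proof}

Let $Y$ be a component of $X^{\alpha,\beta}$. Let $2\pi\img\tilde y_i$ be
the equivariant Chern roots of $E|_Y$, and let $g_1,g_2$ act on the $i$-th
root by $e^{2\pi\img A_i}$, $e^{2\pi\img B_i}$, with $A_i,B_i\in\R$. Put
\[ \omega_Y(u)=e(T'Y)(u)\prod_{i=1}^\rho\zeta^{A_i}
 \phi(-\tilde y_i+A_i\tau-B_i). \]
By \eqref{eq:period} this depends on $A_i,B_i$ only modulo $\Z$.

\begin{prop}\label{prop:transfer}
The integral $\int_Y\omega_Y(u)$ is holomorphic near $u=0$, and for small
$u\ne0$
\[ \int_Y\omega_Y(u)=\sum_{F\subset Y}\zeta^{\alpha w(F)}
 Z_F(\beta-\alpha\tau+u). \]
\end{prop}
\begin{proof}
Split $E|_Y$ into the joint eigenbundles of $g_1,g_2$. If
$(A,B)\notin\Z^2$, then $\phi(-y+A\tau-B)$ is holomorphic at $y=0$. The
eigenbundle with $(A,B)\in\Z^2$ is a direct summand of $T'Y$. Combining its
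factors with its top Chern class gives the function $2\pi\img y\,\phi(-y)$,
which is also holomorphic at $y=0$. So $\omega_Y(u)$ is a product of
determinants of functions holomorphic at $0$, applied to equivariant
curvatures. Such a curvature is the sum of a $2$-form and $u$ times an
endomorphism, which is bounded because $Y$ is compact. Hence $\omega_Y(u)$
is an equivariantly closed form, given by a power series which converges
for small $|u|$.

On $F\subset Y$ we have $g_1=h_1\psi_\alpha$ and $g_2=h_2\psi_\beta$, so we
may take
\[ \tilde y_i=y_i+m_iu,\qquad A_i=a_i+m_i\alpha,\qquad B_i=b_i+m_i\beta. \]
Then $\prod\zeta^{A_i}=\zeta^{\alpha w(F)}\prod\zeta^{a_i}$ and
\[ -\tilde y_i+A_i\tau-B_i=-y_i-m_i(\beta-\alpha\tau+u)+a_i\tau-b_i. \]
Since $T'Y|_F=T'F\oplus\nu_F$, the formula follows from \eqref{eq:local}.
\end{proof}

In particular, for any multiplier, $\var^\eps(X;z)$ is holomorphic at
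$z=0$ and its value there is the non-equivariant genus.

\section{Proof of the main theorems; I rigidity}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Fix a circle action and write $f(z)=\var^\eps(X;z)$. Every complex number
has the form $\beta-\alpha\tau$ with $\alpha,\beta\in\R$. For a component
$Y$ of $X^{\alpha,\beta}$ let $\eps_Y$ be the common value in Lemma
\ref{lemm:balance}. If $Y$ contains no $F$, then $\int_Y\omega_Y=0$ and
$\eps_Y$ may be chosen at will. Each $F$ lies in exactly one $Y$, so
Proposition \ref{prop:transfer} gives
\begin{equation}\label{eq:transfer}
 f(\beta-\alpha\tau+u)=\sum_Y\eps_Y\int_Y\omega_Y(u).
\end{equation}
Therefore $f$ is an entire function.

Let $d$ be a common denominator of all the $m_i$. By \eqref{eq:period},
\[ Z_F(z+d)=Z_F(z),\qquad Z_F(z+d\tau)=\zeta^{dw(F)}Z_F(z). \]
Write $f=\sum_cf_c$, where $f_c$ collects the terms with
$\zeta^{dw(F)}=c$. Then $f(z+jd\tau)=\sum_cc^jf_c(z)$ for all $j\in\Z$. By
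Vandermonde's determinant each $f_c$ is a linear combination of translates
of $f$, and so is entire. Its Fourier series
$\sum_j\gamma_je^{2\pi\img jz/d}$ satisfies $q^j\gamma_j=c\gamma_j$. The
numbers $c$ do not depend on $\tau$. So for $\tau$ outside a countable set
we get $\gamma_j=0$ for all $j\ne0$, and $f$ is constant. For irrational
real $z$ the value $f(z)$ is continuous in $\tau$. Hence $f$ is constant
for every $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level} and Corollary
\ref{coro:unmodified}]
For the theorem apply Lemma \ref{lemm:flat}(a) to $L^k$, whose first Chern
class is $\sigma c_1(E)$. For part (a) of the corollary apply it to the
trivial bundle. In part (b) the maps $H_x\to\Gamma$ are injective, so the
multiplier of Lemma \ref{lemm:flat}(c) is the characteristic function of
$h_1=1$. In each case Theorem \ref{thm:flat} applies.
\end{proof}

\section{Proof of the main theorems; II the converses}

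Let $X$ be a toric orbifold with lattice $M$ and edge vectors $v_i$. We
recall its structure (\cite{BCS}, \cite{H2}). The fixed points of the
torus correspond to the maximal cones $I$. Let $M_I$ be generated by
$\{v_i\}_{i\in I}$, let $\{u_i^I\}$ be the dual basis, and put
$u^I=\sum_{i\in I}u_i^I$. The isotropy group at $I$ is $H_I=M/M_I$, and the
tangential weights are the $u_i^I$. We have $\Gamma=M/M_0$, where $M_0$ is
generated by all the $v_i$.

There are line bundles $L_i$ with $\bigotimes L_i=\Lambda^nTX$, and
$\bigotimes L_i^{\la u,v_i\ra}$ is trivial for $u\in M^*$. For
$L=\bigotimes L_i^{d_i}$ and $\nu\in M$, regarded as an element of $H_I$,
\begin{equation}\label{eq:char}
 \chi_L(\nu)=\exp\Bigl(2\pi\img\sum_{i\in I}d_i\la u_i^I,\nu\ra\Bigr).
\end{equation}
Every component of $\HatX$ contains a point fixed by the torus. So a
multiplier is determined by its values $\eps_I(\nu_1,\nu_2)$ on the groups
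$H_I\times H_I$. We regard these as functions on $M\times M$ and put
\[ \theta_I(\nu_1,\nu_2)=\eps_I(\nu_1,\nu_2)\,\zeta^{\la u^I,\nu_1\ra}. \]

\begin{lemm}\label{lemm:wall}
Suppose that no two walls span the same hyperplane and $\sigma\notin\Z$.
If $\var^\eps(X)$ is rigid, then $\theta_I$ does not depend on $I$.
\end{lemm}
\begin{proof}
Choose $\tau$ with $\Phi(\sigma)\ne0$, and consider the meromorphic
function
\[ f(z)=\sum_I\frac1{|H_I|}\sum_{\nu_1,\nu_2\in M/M_I}
 \theta_I(\nu_1,\nu_2)\prod_{i\in I}
 \phi(\la u_i^I,-z+\nu_1\tau-\nu_2\ra) \]
on $M\otimes\C$. Its restriction to the line through a generic $\xi\in M$
is the genus \eqref{eq:def} for the circle $\xi$. By rigidity it is
constant on each such line, equal to the non-equivariant genus. These
lines meet $M\otimes\R$ in a dense set, so $f$ is constant.

Fix $\nu_1,\nu_2\in M$ and a generic $z$, and let $t\to0$ in
$t^nf(\nu_1\tau-\nu_2-tz)$. For each $I$, only the term given by the
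classes of $\nu_1,\nu_2$ has a pole in all of its $n$ factors. Hence
\begin{equation}\label{eq:leading}
 \sum_I\frac{\theta_I(\nu_1,\nu_2)}{|H_I|\prod_{i\in I}\la u_i^I,z\ra}=0.
\end{equation}
Let $I=J\cup\{i\}$ and $I'=J\cup\{i'\}$ share the wall $J$. Let
$\eta\in M^*$ be primitive, zero on $J$ and positive on $v_i$. If $h_J$ is
the index of $\sum_{j\in J}\Z v_j$ in $M\cap\ker\eta$, then
\[ |H_I|u_i^I=h_J\eta,\qquad |H_{I'}|u_{i'}^{I'}=-h_J\eta. \]
Also $u_j^I=u_j^{I'}$ on $\ker\eta$ for $j\in J$. By the hypothesis on the
walls, no other term of \eqref{eq:leading} has a pole along $\ker\eta$.
The residue along $\ker\eta$ therefore gives $\theta_I=\theta_{I'}$. Any
two maximal cones are joined by a chain of walls, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Lemma \ref{lemm:flat} shows that (iii) implies (ii), and Theorem
\ref{thm:flat} that (ii) implies (i). Assume (i), and let $\theta\ne0$ be
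the common value of the $\theta_I$. Choosing $I\ni i$ we see that
\[ \theta(\nu_1+v_i,\nu_2)=\zeta\theta(\nu_1,\nu_2),\qquad
 \theta(\nu_1,\nu_2+v_i)=\theta(\nu_1,\nu_2). \]
So $v_i\mapsto\zeta$ defines a homomorphism $M_0\to\C^*$. Write it as
$e^{2\pi\img\la u,\cdot\ra}$ with $u\in M^*\otimes\C$. Then the numbers
$d_i=\sigma-\la u,v_i\ra$ are integers, and $L=\bigotimes L_i^{d_i}$
satisfies $c_1(L)=\sigma c_1(X)$. By \eqref{eq:char},
$\chi_L(\nu)=\zeta^{\la u^I,\nu\ra}e^{-2\pi\img\la u,\nu\ra}$ on $H_I$. The
function $\delta=\theta\,e^{-2\pi\img\la u,\nu_1\ra}$ is invariant under
$M_0\times M_0$, and $\eps_I=\chi_L(\nu_1)^{-1}\delta$. This is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The sufficiency is Theorem \ref{thm:level}. Suppose that the rule always
gives a rigid genus, and put $\eps'=\eps\,\chi_L(h_1)^k$. Take a point
$(x,h_1,h_2)$ for one of the pairs $(X,L)$. We shall reproduce its
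representations on a toric orbifold.

Since $X$ is effective, diagonalizing on $T_xX$ embeds the group $H$
generated by $h_1,h_2$ in $\R^n/\Z^n$. Let $M\subset\R^n$ be the inverse
image of $H$, and let $v_1,\dots,v_n$ be the standard basis. The character
$\chi_L|_H$ extends to a character $(d_1,\dots,d_n)\in\Z^n$ of $\R^n/\Z^n$.
As $\chi_L^N=\det$ on $H$, the covector
\[ u=(1-Nd_1,\dots,1-Nd_n) \]
lies in $M^*$. Fix $j\in\{1,2\}$. Choose a representative $v_0\in M$ of
$h_j$ with negative coordinates and $\la u,v_0\ra\equiv1\bmod N$. This is
possible: one first adds a multiple of $v_1$ to obtain the congruence, and
then an element of $N\Z^n$. Put $d_0=(1-\la u,v_0\ra)/N$.

The proper subsets of $\{v_0,\dots,v_n\}$ span a complete fan. Any $n$ of
these vectors are independent, so distinct walls span distinct
hyperplanes. On the toric orbifold of this fan, $\bigotimes L_i^{d_i}$ is
an $N$-th root of the determinant of the tangent bundle, because
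$1-Nd_i=\la u,v_i\ra$ for all $i$. At the cone $\{1,\dots,n\}$ the isotropy
group is $H$, with the given representations. By \eqref{eq:char},
\[ \eps'_I(\nu_1,\nu_2)=\theta_I(\nu_1,\nu_2)\,\zeta^{-\la u,\nu_1\ra}, \]
and this is independent of $I$ by Lemma \ref{lemm:wall}. Since $v_0$
belongs to some $M_I$, the function $\eps'_I$ is invariant under
translation by $v_0$ in each variable.

Taking $j=1$ we obtain $\eps'(h_1,h_2)=\eps'(1,h_2)$, and taking $j=2$ we
obtain $\eps'(1,h_2)=\eps'(1,1)$. The last number is the value of the rule
on the trivial representations, so $\eps'$ is constant.
\end{proof}

\begin{rem}
For $n\ge2$, no non-zero rule depending on $T_xX$ alone is always rigid.
Indeed, let $\omega=e^{2\pi\img/N}$ and
$h_1=\mathrm{diag}(\omega,\omega^{-1},1,\dots,1)$. The construction above
realizes both $\chi_L(h_1)=1$ and $\chi_L(h_1)=\omega$, and
$\omega^k\ne1$. So once the coprimality assumption of \cite{H1} is
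dropped, the multiplier has to involve $L$.
\end{rem}

\begin{rem}
Let $X=\mathbb P(p_0,\dots,p_n)$ with $\gcd(p_i)=1$, and let
$\sigma\notin\Z$. Then $\Gamma=1$. By Theorem \ref{thm:toric}, a non-zero
multiplier with rigid genus exists if and only if $j=\sigma\sum p_i$ is an
integer. It is then proportional to $\chi_{\mathcal O(j)}(h_1)^{-1}$. In
particular $\hatvar(X)$ is rigid if and only if $j$ is an integer divisible
by every $p_i$. For $\mathbb P(1,1,2)$ and $\sigma=1/4$, the genus
$\hatvar(X)$ is not rigid and the genus $\brvar(X)$ of \cite{H1} is not
defined, whereas $\brvar(X,\mathcal O(1))$ is rigid.
\end{rem}

\section{Vanishing and the orbifold $T_y$-genus}

Suppose that $\det E=L^N$ and that $S^1$ acts on $X$. The flow lifts
uniquely to $L$ so as to induce its action on $\det E$. The identification
of $\psi_1$ with the identity gives at each point an arrow $\kappa$ of time
$1$, which commutes with $H_x$ and acts trivially on $T'X$. Hence $\kappa$
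acts on $L$ by a constant $e^{2\pi\img l/N}$, with $l\in\Z/N$. This is the
number $l$ of \cite[Section 6]{H1}. The following extends Propositions 6.6
and 6.8 there.

\begin{prop}\label{prop:vanish}
If $\sigma=k/N$ and $\zeta^l\ne1$, then $\brvar(X,L)=0$.
\end{prop}
\begin{proof}
On $F$ the arrow $g_1=h_1\psi_\alpha$ acts on $L$ by
$\chi_L(h_1)e^{2\pi\img\alpha w(F)/N}$. So in \eqref{eq:transfer} we may
take $\eps_Y=\chi_L(g_1)^{-k}$. The map
$(x,h_1,h_2)\mapsto(x,\kappa h_1,h_2)$ is an isomorphism from $X^{0,0}$ to
$X^{1,0}$. It preserves the forms $\omega_Y$ and multiplies $\eps_Y$ by
$\zeta^{-l}$. Hence $f(-\tau)=\zeta^{-l}f(0)$. Since $f$ is constant, it is
zero.
\end{proof}

Let $X$ be almost complex and $E=TX$. With $\breve f_\lambda$ as in
\eqref{eq:breve}, put
\[ P(t)=\sum_\lambda t^{\breve f_\lambda}\,
 \ind(D_\lambda\otimes\Lambda_{-t}T^*\hatX_\lambda)\in\Z[t]/(t^N-1). \]
This is the modified $T_y$-genus with $t=-y$. Its value at $t=1$ is the
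orbifold Euler number $\chi_{orb}(X)=\sum_\lambda\chi(|\hatX_\lambda|)$.

\begin{coro}
Let $g=\gcd(l,N)$. Then $P(t)$ is divisible by $(t^N-1)/(t^g-1)$, and
$\chi_{orb}(X)$ is divisible by $N/g$.
\end{coro}
\begin{proof}
The constant term of the $q$-series $\zeta^{n/2}\brvar(X,L)$ is $P(\zeta)$.
By Proposition \ref{prop:vanish} it vanishes at every root of the monic
polynomial $(t^N-1)/(t^g-1)$, whose roots are simple. This gives the first
assertion, and $t=1$ gives the second.
\end{proof}

The second assertion is sharp for $\mathbb P(p_0,\dots,p_n)$ with
$L=\mathcal O(1)$ and the circle rotating one homogeneous coordinate. There
$l=\pm1$ and $N=\sum p_i=\chi_{orb}(X)$.

\section{Appendix: spin orbifolds}

In this section $X$ is a closed spin orbifold of dimension $2n\ge2$, with
principal $Spin(2n)$-bundle $P$. No complex structure is assumed. Each
$h\in H_x$ acts on $P_x$, and so determines an element of $Spin(T_xX)$. Its
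centralizer in that group is connected; for $n\ge2$ this holds in every
compact simply connected group \cite{Bo}, and for $n=1$ it is obvious.

Let $\tilde U(n)$ be the inverse image of $U(n)$ in $Spin(2n)$, and let
$\pi:Z=P/\tilde U(n)\to X$ be the twistor space. Its fiber $Z_x$ consists
of the orthogonal complex structures $J$ on $T_xX$ which induce the given
orientation. The Levi-Civita connection splits $TZ=E\oplus E'$. Here $E$ is
$\pi^*TX$ with its tautological complex structure, and $E'$ is the complex
tangent bundle along the fibers. The character $\det^{1/2}$ of
$\tilde U(n)$ defines a line bundle $L$ on $Z$ with $L^2=\det E$.

We first orient the sectors of $X$, as is done for fixed point sets in spin
manifolds (cf.\ \cite{BT}). For $(x,h)\in\hatX$ and $J\in Z_x^h$, let $o_J$
be the complex orientation of $(T_xX)^h$. Let $f(J)$ be the number
$f_\lambda$ for the sector of $Z$ containing $(J,h)$.

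\begin{lemm}\label{lemm:orient}
The number $e^{\pi\img f(J)}\chi_L(h)^{-1}$ is $\pm1$, and the orientation
\[ o=e^{\pi\img f(J)}\chi_L(h)^{-1}o_J \]
does not depend on $J$. Moreover $\chi(Z_x^h)=2^{n-1}$.
\end{lemm}
\begin{proof}
The stabilizer of $J$ is connected and of maximal rank, so $J$ is fixed by
a maximal torus $T$ containing $h$. In $T$ write $h$ as the exponential of
the rotation through the angles $2\pi a_1,\dots,2\pi a_n$ in $n$ planes
oriented by $J$. Then $\chi_L(h)=e^{\pi\img\sum a_i}$, and the number in
question is $(-1)^{\sum\lfloor a_i\rfloor}$.

The orientation $o$ is locally constant in $J$. The maximal tori containing
$h$ are conjugate in the connected centralizer of $h$, so every component
of $Z_x^h$ contains a point fixed by $T$. These points are the $2^{n-1}$
structures obtained by reversing $J$ in an even number of the planes, which
gives the Euler number. Reversing the $i$-th plane replaces $a_i$ by
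$-a_i$. If $a_i\notin\Z$, this changes the parity of $\lfloor a_i\rfloor$
and preserves $o_J$. If $a_i\in\Z$, it preserves the parity and reverses
$o_J$. An even number of reversals therefore preserves $o$.
\end{proof}

Let $D^{\sign}_\lambda$ be the signature operator of $\hatX_\lambda$ for
the orientation $o$. We normalize its grading so that for a complex
orientation it has the symbol of $D\otimes\Lambda_1T^*$. Let $T_r$ be the
subbundle of $TX\otimes\C$ over $\hatX_\lambda$ on which $h$ acts by
$e^{-2\pi\img r}$. We define the \emph{signature of the loop space} by
\[ \sign(q,\mathcal LX)=\sum_\lambda\ind\Bigl(D^{\sign}_\lambda\otimes
 \bigotimes_{r>0}(\Lambda_{q^r}T_r\otimes S_{q^r}T_r)\Bigr). \]
For a manifold this is Witten's series \cite{W}.

\begin{thm}\label{thm:spin}
Let a compact connected Lie group $G$ act on a closed spin orbifold $X$ of
even dimension. Then every coefficient of $\sign(q,\mathcal LX)$ is a
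constant function on $G$.
\end{thm}
\begin{proof}
We may assume $n\ge1$. With an invariant metric, $G$ acts on $Z$ and
preserves $E$ and $E'$. By Theorem \ref{thm:level} with $N=2$, it suffices
to prove the equivariant identity
\begin{equation}\label{eq:twistor}
 (\img)^n\,\brvar(Z,L)=2^{n-1}\sign(q,\mathcal LX),\qquad\sigma=\tfrac12.
\end{equation}

Fix a sector $\hatX_\lambda$. The spin frames in which $h$ equals a fixed
$h_0\in Spin(2n)$ form a principal bundle $Q\to\hatX_\lambda$, whose group
is the centralizer $C$ of $h_0$. The part of $\hat Z$ over $\hatX_\lambda$
is $Q\times_CZ_0^{h_0}$, where $Z_0=SO(2n)/U(n)$. On it $E_0$ is the
horizontal and $E_0'$ the vertical tangent bundle. Since $\zeta=-1$ and
$E_r^*\oplus E_{-r}=\pi^*T_r$, the bundle $\Theta$ in \eqref{eq:index} is
the pull-back of $\bigotimes_{r>0}(\Lambda_{q^r}T_r\otimes S_{q^r}T_r)$.

The symbol of $D\otimes\Lambda_{-1}(E_0')^*\otimes\Lambda_1E_0^*$ is the
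product of the horizontal signature symbol for $o_J$ and the vertical de
Rham symbol, the latter graded by parity. The coefficient
$\eps_\lambda\zeta^{f_\lambda}$ in \eqref{eq:index} is the sign of Lemma
\ref{lemm:orient}. Its effect is to replace $o_J$ by $o$.

We compute the index as in the proof of the multiplicative axiom in
\cite[Section 9]{AS}. By means of an invariant connection on $Q$, lift the
twisted signature operator of $\hatX_\lambda$ to a horizontal operator. The
vertical operator $d+d^*$ is $C$-invariant, so the two operators
anticommute in the graded tensor product. Their sum has the required
symbol, and its kernel is the intersection of their kernels. This is the
kernel of the operator on $\hatX_\lambda$ with additional coefficients in
$Q\times_C\mathcal H$, where $\mathcal H$ is the space of harmonic forms on
$Z_0^{h_0}$. As $C$ is connected, it acts trivially on $\mathcal H$. The
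equivariant index is therefore $\chi(Z_0^{h_0})=2^{n-1}$ times the term of
$\sign(q,\mathcal LX)$ belonging to $\lambda$. Summing over $\lambda$ gives
\eqref{eq:twistor}.
\end{proof}

\end{document}
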